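\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\subjclass[2020]{Primary: 53C25; Secondary: 53C55, 53E20}
\keywords{Ricci soliton, nonnegative Ricci curvature, gap theorem, pinched Ricci curvature}

\title[Rigidity of solitons with nonnegative Ricci curvature]{An elementary proof of rigidity for gradient Ricci solitons with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng and Zhu proved that a complete expanding (or steady) gradient K\"ahler-Ricci soliton with nonnegative Ricci curvature is Ricci flat if its average scalar curvature on balls of radius $r$ is $o(r^{-2})$ (or $o(r^{-1})$). We prove each case by one integration by parts and volume comparison. In the steady case the K\"ahler condition turns out to be unnecessary. We also give short proofs of their results on equilibrium points and on pinched Ricci curvature.
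\end{abstract}

\maketitle

\section{Introduction}

Ricci solitons are the self-similar solutions of the Ricci flow, and they serve as models for its singularities and its long time behavior \cite{H}, \cite{CLN}. A basic question in their classification is how fast the curvature of a non-trivial soliton can decay. Under nonnegative sectional curvature, integral conditions were studied by Deruelle \cite{De}, by Catino, Mastrolia and Monticelli \cite{CMM}, and by Munteanu, Sung and Wang \cite{MSW}. For K\"ahler-Ricci solitons, Deng and Zhu \cite{DZ} found a rigidity theorem which needs only nonnegative Ricci curvature. Our aim is to prove their theorem by elementary means.

\begin{defi}
A gradient Ricci soliton $(M,g,f)$ consists of a connected Riemannian manifold and a smooth function with
\begin{equation}\label{soliton}
\nabla^2 f=\Ric+\rho g
\end{equation}
for a constant $\rho$. It is steady if $\rho=0$, and expanding if $\rho>0$, in which case we scale $g$ so that $\rho=1$. It is a K\"ahler-Ricci soliton if $g$ is K\"ahler. A zero of $\nabla f$ is called an equilibrium point.
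\end{defi}

We write $R$ for the Riemannian scalar curvature and $m$ for the real dimension. In the K\"ahler case $m=2n$, and $J$ is the complex structure. Statements of \cite{DZ} are quoted from the preprint of December 2013. The first of them is preparatory there.

\begin{theo}[\cite{DZ}]\label{bounded}
Let $(M,g,f)$ be a complete non-compact gradient Ricci soliton. Assume either that it is expanding with $\Ric\ge0$, or that it is steady and K\"ahler with nonnegative bisectional curvature and $\Ric>0$. Then there is exactly one equilibrium point $o$, and $0\le R\le R(o)$ on $M$.
\end{theo}

The main theorem is the following.

\begin{theo}[\cite{DZ}]\label{main}
Let $(M,g,f)$ be a complete non-compact gradient K\"ahler-Ricci soliton with $\Ric\ge0$. Assume that, for some $p\in M$ and some function $\varepsilon(r)$ tending to $0$ as $r\to\infty$, either the soliton is expanding and
\begin{equation}\label{decay-expanding}
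\frac{1}{\vol(B_r(p))}\int_{B_r(p)}R\,dv\le\frac{\varepsilon(r)}{1+r^2},
\end{equation}
or it is steady and
\begin{equation}\label{decay-steady}
\frac{1}{\vol(B_r(p))}\int_{B_r(p)}R\,dv\le\frac{\varepsilon(r)}{1+r}.
\end{equation}
Then $g$ is Ricci flat. In the expanding case $(M,g)$ is isometric to $\mathbb C^n$.
\end{theo}

The proof in \cite{DZ}, the only earlier one known to us in this generality, follows the volume form along the K\"ahler-Ricci flow. It uses upper and lower bounds for Green's functions, a mean value inequality, the maximal volume growth of expanding solitons, and a passage to $M\times\mathbb C^2$ for steady ones. We work with the fixed metric $g$ and use none of these tools. In the expanding case, the divergence theorem shows that $t^{1-n}\int_{\{f<t\}}R\,dv$ is nondecreasing. In the steady case, we test the equation $\Delta f=R$ against a cut-off function built from $f+(1-\delta)d(q,\cdot)$, where $R(q)>0$. The second argument does not involve $J$, so \emph{the steady case of Theorem \ref{main} holds for all complete gradient Ricci solitons with $\Ric\ge 0$}; see Proposition \ref{lower}.

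The closest earlier arguments are in \cite{De}, \cite{CMM}, \cite{MSW} and in Chan's paper \cite{Ch1}. They concern integrals of $R$ which are not divided by the volume. In particular, \cite{MSW} and \cite{Ch1} pair the Einstein tensor with $\nabla^2f$ on a steady soliton, and \cite{Ch1} uses its sign on a K\"ahler manifold with $\Ric\ge0$, as we do in Lemma \ref{einstein}. Our monotonicity formula is a version, for the Ricci form, of Lelong's classical monotonicity for closed positive currents (cf. \cite{Dem}). Integration over sublevel sets of $f$ is familiar from Cao and Zhou \cite{CZ}. We also mention Ni's gap theorem \cite{N}, which deduces flatness from (\ref{decay-expanding}) without a soliton structure, but requires nonnegative bisectional curvature.

The same estimates apply under pointwise decay.

\begin{cor}\label{pointwise}
Let $(M,g,f)$ be a complete gradient Ricci soliton with $\Ric\ge0$, and let $r(x)=d(p,x)$.
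\begin{enumerate}
\item If it is expanding and K\"ahler with $n\ge2$, and $R(x)=o(r(x)^{-2})$, then it is isometric to $\mathbb C^n$.
\item If it is steady, $R(x)=O(r(x)^{-m-\epsilon})$ for some $\epsilon>0$, and $\vol(B_r(p))/r$ is unbounded as $r\to\infty$, then it is Ricci flat.
\end{enumerate}
\end{cor}

Theorem 1.4 of the preprint \cite{DZ} is stated without the restrictions on dimension and volume, but they cannot be omitted. The curvature decays exponentially on the positively curved expanding solitons on $\mathbb C$, on the cigar soliton, and on the product of the cigar with a flat complex torus. (Part (1) is quoted from \cite{DZ} with $n\ge2$ in \cite{Ch2}.) These examples also show that $\varepsilon(r)$ cannot be replaced by an arbitrary constant in Theorem \ref{main}.

Finally we recover the answer given in \cite{DZ} to the K\"ahler case of a question of Chow, Lu and Ni \cite[p.~390]{CLN}. No equilibrium point is assumed to exist.

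\begin{cor}[\cite{DZ}]\label{pinched}
A complete expanding or steady gradient K\"ahler-Ricci soliton with $n\ge2$ and $\Ric\ge\delta Rg\ge0$ for some constant $\delta>0$ is Ricci flat.
\end{cor}

Section \ref{sec-2} records the basic identities and the expanding case of Theorem \ref{bounded}. Theorem \ref{main} and Corollary \ref{pointwise} are proved in Sections \ref{sec-3} and \ref{sec-4}. Section \ref{sec-5}, which they do not use, contains the steady case of Theorem \ref{bounded} and Corollary \ref{pinched}.

\section{Boundedness of scalar curvature--I}\label{sec-2}

From now on $(M,g,f)$ is a complete expanding or steady gradient Ricci soliton with $\Ric\ge0$. We identify symmetric $2$-tensors with endomorphisms of $TM$. The trace of (\ref{soliton}) is $\Delta f=R+m\rho$, and its divergence is $\nabla\Delta f+\Ric(\nabla f)=\frac12\nabla R$. These give Hamilton's identities \cite{H},
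\begin{equation}\label{hamilton}
\nabla R=-2\Ric(\nabla f),\qquad R+|\nabla f|^2-2\rho f=\text{const}.
\end{equation}
Integrating $\nabla^2f\ge\rho g$ along a minimal geodesic, we get
\begin{equation}\label{convex}
f(y)\ge f(x)-|\nabla f(x)|\,d(x,y)+\frac{\rho}{2}\,d(x,y)^2,\qquad x,y\in M.
\end{equation}
We shall also use the Bishop-Gromov inequalities: for $0<s\le r$,
\begin{equation}\label{bishop}
\vol(B_r(x))\le\omega_mr^m,\qquad \vol(B_s(x))\ge(s/r)^m\vol(B_r(x)),
\end{equation}
where $\omega_m$ is the volume of the unit ball in $\mathbb R^m$.

Suppose that $\rho=1$. By (\ref{convex}), $f$ is proper and has a minimum point $o$. There is no other equilibrium point $x$, since (\ref{convex}) would give $f(o)>f(x)$. Add a constant to $f$ so that the constant in (\ref{hamilton}) is zero. Then $f(o)=\frac12R(o)\ge0$, and so
\begin{equation}\label{normal}
R+|\nabla f|^2=2f,\qquad f\ge\tfrac12\,d(o,\cdot)^2.
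\end{equation}
We keep this normalization for expanding solitons.

\begin{proof}[Proof of Theorem \ref{bounded} (the expanding case)]
Only the upper bound for $R$ remains. By (\ref{convex}), $f(o)\ge f(x)-\frac12|\nabla f(x)|^2$ for every $x$. By (\ref{normal}), this says that $R(o)\ge R(x)$.
\end{proof}

\section{Expanding K\"ahler-Ricci solitons}\label{sec-3}

The K\"ahler condition enters through the sign of the tensor
$$E=\tfrac12Rg-\Ric.$$

\begin{lem}\label{einstein}
On a gradient K\"ahler-Ricci soliton with $\Ric\ge0$, we have $0\le E\le\frac12Rg$, $\tr E=(n-1)R$, and
\begin{equation}\label{divergence}
\Div(E(\nabla f))=\rho(n-1)R+\langle E,\Ric\rangle\ge\rho(n-1)R.
\end{equation}
\end{lem}

\begin{proof}
For a unit vector $v$,
$$0\le2\Ric(v,v)=\Ric(v,v)+\Ric(Jv,Jv)\le R,$$
which gives the bounds on $E$. Its trace is $nR-R$. The contracted Bianchi identity says that $\Div E=0$, so $\Div(E(\nabla f))=\langle E,\nabla^2f\rangle$. Now use (\ref{soliton}), and note that $\langle E,\Ric\rangle\ge0$ because both tensors are nonnegative.
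\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (the expanding case)]
\textbf{Ricci flatness.} Put
$$S(t)=\int_{\{f<t\}}R\,dv,\qquad t>f(o).$$
Every such $t$ is positive and is a regular value of the proper function $f$. By Lemma \ref{einstein} and (\ref{normal}), $E(\nabla f,\nabla f)\le\frac12R|\nabla f|^2\le fR$. Hence (\ref{divergence}), the divergence theorem and the coarea formula give
$$
(n-1)S(t)\le\int_{\{f=t\}}\frac{E(\nabla f,\nabla f)}{|\nabla f|}\,d\sigma
\le t\int_{\{f=t\}}\frac{R}{|\nabla f|}\,d\sigma=tS'(t).
$$
Thus $t^{1-n}S(t)$ is nonnegative and nondecreasing.

On the other hand, (\ref{decay-expanding}) and (\ref{bishop}) imply
\begin{equation}\label{small}
\int_{B_r(p)}R\,dv=o(r^{2n-2})\qquad\text{as }r\to\infty.
\end{equation}
By (\ref{normal}), $\{f<t\}\subset B_r(p)$ for $r=\sqrt{2t}+d(o,p)$. So $t^{1-n}S(t)\to0$ as $t\to\infty$, and monotonicity forces $S\equiv0$. Therefore $R\equiv0$, and $\Ric\equiv0$ since $\Ric\ge0$.

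\textbf{Flatness.} Now $\nabla^2f=g$. This is known to characterize Euclidean space \cite{T}, and we include the argument. Along a geodesic $\gamma(s)=\exp_o(sv)$, the field $\nabla f-s\gamma'$ is parallel and vanishes at $s=0$. Hence
\begin{equation}\label{radial}
\nabla f(\gamma(s))=s\gamma'(s).
\end{equation}
In particular $|v|=|\nabla f(\exp_ov)|$, so all geodesics from $o$ to a given point have the same length, and all of them are minimal. Thus $o$ has no cut point, and normal coordinates $(x^k)$ at $o$ identify $M$ with $\mathbb R^{2n}$. By (\ref{radial}), $\nabla f=\sum x^k\partial_k$, and the equation $\mathcal L_{\nabla f}g=2g$ becomes $\sum x^k\partial_kg_{ij}=0$. So $g_{ij}$ is constant on rays from the origin, and $g_{ij}\equiv\delta_{ij}$. Since $J$ is parallel, it is constant in these coordinates, and $(M,g,J)$ is $\mathbb C^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pointwise} (1)]
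The proof above used (\ref{decay-expanding}) only through (\ref{small}). By (\ref{bishop}), the integral of $R$ over $B_{2^{k+1}}(p)\setminus B_{2^k}(p)$ is $o(2^{k(2n-2)})$. Since $n\ge2$, summing over $k$ gives (\ref{small}).
\end{proof}

\section{Steady Ricci solitons}\label{sec-4}

On a steady soliton $f$ need not be proper or bounded below. However, $|\nabla f(q)|$ is strictly less than $(R+|\nabla f|^2)^{1/2}$ at any point $q$ with $R(q)>0$. This leaves room to add a multiple of $d(q,\cdot)$ to $f$, so that the sum is proper and still increases along $\nabla f$ wherever $R$ is small.

\begin{prop}\label{lower}
Let $(M,g,f)$ be a complete steady gradient Ricci soliton with $\Ric\ge0$, not necessarily K\"ahler. If $R(q)>0$, then there is $c>0$ such that
$$\frac1{\vol(B_r(q))}\int_{B_r(q)}R\,dv\ge\frac{c}{1+r}\qquad\text{for all }r>0.$$
\end{prop}

\begin{proof}
By (\ref{hamilton}), after scaling $g$ and adding a constant to $f$, we may assume that $R+|\nabla f|^2=1$ and $f(q)=0$. Then $|\nabla f|\le1$ on $M$, and $|\nabla f(q)|=1-2\delta$ with $0<\delta\le\frac12$. Let
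$$u=f+(1-\delta)\,d(q,\cdot).$$
By (\ref{convex}) and $|\nabla f|\le1$,
\begin{equation}\label{proper}
\delta\,d(q,\cdot)\le u\le2\,d(q,\cdot).
\end{equation}
Moreover, almost everywhere,
$$\langle\nabla u,\nabla f\rangle\ge|\nabla f|^2-(1-\delta)=\delta-R.$$
Let $\Omega=\{u<\delta r\}$. By (\ref{proper}), $B_{\delta r/2}(q)\subset\Omega\subset B_r(q)$, and $(\delta r-u)_+$ is a compactly supported Lipschitz function with values in $[0,r]$. Since $\Delta f=R\ge0$,
$$
r\int_\Omega R\,dv\ge\int_M(\delta r-u)_+\,\Delta f\,dv
=\int_\Omega\langle\nabla u,\nabla f\rangle\,dv
\ge\delta\vol(\Omega)-\int_\Omega R\,dv.
$$
With (\ref{bishop}) we conclude that
\[
(1+r)\int_{B_r(q)}R\,dv\ge\delta\vol(B_{\delta r/2}(q))\ge\delta(\delta/2)^m\vol(B_r(q)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (the steady case)]
Suppose that $R(q)>0$ for some $q$. For $r\ge2d(p,q)$ we have $B_{r/2}(q)\subset B_r(p)\subset B_{2r}(q)$. So Proposition \ref{lower} and (\ref{bishop}) give
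\begin{equation}\label{lower-p}
\int_{B_r(p)}R\,dv\ge\frac{c}{1+r}\vol(B_{r/2}(q))\ge\frac{4^{-m}c}{1+r}\vol(B_r(p)).
\end{equation}
This contradicts (\ref{decay-steady}). Hence $R\equiv0$, and $g$ is Ricci flat.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pointwise} (2)]
By (\ref{bishop}), $R$ is integrable. If $R\not\equiv0$, then (\ref{lower-p}) gives $\vol(B_r(p))=O(r)$, contrary to the assumption.
\end{proof}

\section{Boundedness of scalar curvature--II}\label{sec-5}

In this section we find equilibrium points by following an integral curve $\gamma$ of $-\nabla f$. Along such a curve,
\begin{equation}\label{speed}
\frac{d}{dt}|\nabla f|^2=-2\nabla^2f(\nabla f,\nabla f)\le-2\Ric(\nabla f,\nabla f)\le0.
\end{equation}
So $\gamma$ has bounded speed for $t\ge0$, and it is defined on $[0,\infty)$.

\begin{lem}\label{limit}
Suppose that $\Ric\ge cg$ along $\gamma([0,\infty))$ for some $c>0$. Then $\gamma(t)$ converges to an equilibrium point $o$. There is no other equilibrium point, and $f\ge c'd(o,\cdot)-C$ for some constants $c',C>0$.
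\end{lem}

\begin{proof}
By (\ref{speed}), $|\gamma'(t)|\le e^{-ct}|\gamma'(0)|$. Thus $\gamma$ has finite length and converges to a point $o$ with $\nabla f(o)=0$. By continuity, $\nabla^2f\ge\frac c2g$ on some ball $B_a(o)$. As $f$ is convex, every unit speed geodesic $\sigma$ from $o$ satisfies $(f\circ\sigma)'(s)\ge\frac c2\min\{s,a\}$ for $s\ge0$. Both remaining claims follow.
\end{proof}

The next proof uses a monotonicity of the Ricci tensor which is the soliton case of Cao's Harnack inequality \cite{Ca} (cf. also Chau and Tam \cite{CT}). Here it can be checked directly.

\begin{proof}[Proof of Theorem \ref{bounded} (the steady case)]
Let $X=\nabla f$. The endomorphism $\nabla(JX)=J\circ\Ric$ is skew-symmetric, so $JX$ is a Killing field. Every Killing field $K$ satisfies $\nabla^2_{U,V}K=\Rm(U,K)V$, where $\Rm(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$. Hence $J(\nabla_X\Ric)(v)=\Rm(X,JX)v$ for all $v$. Pairing with $-Jv$, we get
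$$(\nabla_{-X}\Ric)(v,v)=\langle\Rm(X,JX)Jv,v\rangle\ge0,$$
because the bisectional curvature is nonnegative. Thus $\Ric(v,v)$ is nondecreasing for every parallel field $v$ along an integral curve $\gamma$ of $-X$. Since $\Ric>0$ at $\gamma(0)$, Lemma \ref{limit} applies and gives a unique equilibrium point $o$. Finally, $R=R(o)-|\nabla f|^2\le R(o)$ by (\ref{hamilton}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{pinched}]
Suppose that $R\not\equiv0$. We first show that $R$ decays exponentially (cf. \cite[Theorem 9.56]{CLN}). Let $R(x)>0$, and let $\gamma$ be the integral curve of $-\nabla f$ starting at $x$. By (\ref{hamilton}), along $\gamma$,
$$\frac{dR}{dt}=2\Ric(\nabla f,\nabla f)\ge2\delta R|\nabla f|^2=-2\delta R\,\frac{df}{dt}.$$
So both $R$ and $Re^{2\delta f}$ are nondecreasing, and $\Ric\ge\delta R(x)g$ along $\gamma$. By Lemma \ref{limit}, $\gamma$ converges to the unique equilibrium point $o$. It follows that
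$$Re^{2\delta f}\le R(o)e^{2\delta f(o)},\qquad f\ge c'd(o,\cdot)-C$$
on all of $M$. By Lemma \ref{einstein} and (\ref{hamilton}), $|E(\nabla f)|\le\frac12R|\nabla f|\le C'e^{-\delta f}$, which is integrable by (\ref{bishop}).

On the other hand, Lemma \ref{einstein} and the pinching condition give
$$\Div(E(\nabla f))\ge\langle E,\Ric\rangle\ge\delta R\tr E=\delta(n-1)R^2.$$
Multiply by a cut-off function $\eta\ge0$ with compact support, $\eta=1$ on $B_r(o)$ and $|\nabla\eta|\le1/r$, and integrate by parts. We obtain
$$\delta(n-1)\int_{B_r(o)}R^2\,dv\le\frac1r\int_M|E(\nabla f)|\,dv.$$
Since $n\ge2$, letting $r\to\infty$ gives $R\equiv0$, a contradiction.
\end{proof}

\end{document}
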